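\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rr}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ear}{E(A,\rr)}
\newcommand{\Fb}{\overline F}
\newcommand{\Ver}{\mathsf V}
\newcommand{\ssese}{\mathrm{SSE}/\mathrm{SE}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notational convention}
\newtheorem{definition}[equation]{Definition}

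\begin{document}

\title{Strong shift equivalence and the elementary stabilizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyle and Schmieding showed that over a ring $\rr$, the strong shift equivalence classes inside the shift equivalence class of a matrix $A$ are parametrized by $NK_1(\rr)/\ear$. They left open the determination of the stabilizer $\ear$. We attach to each shift equivalence an explicit torsion in $NK_1(\rr)$, prove that it is the only obstruction to realization by a strong shift equivalence, and identify $\ear$ with the group of torsions of self equivalences of $A$. If $\rr$ is commutative, or a finitely generated module over its center, we prove that every shift equivalence class contains exactly $|NK_1(\rr)|$ strong shift equivalence classes. If $\rr$ is the integral group ring of a finite group, then $\ear$ is finite. For general rings the count is false: one can have $\ear=NK_1(\rr)\neq0$. Finally, we disprove the conjecture of Boyle and Schmieding on the union of the groups $\ear$, with a finitely generated Noetherian $\Q$-algebra.
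\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $A$ and $B$ be square matrices, possibly of different sizes, over a ring $\rr$. A \emph{shift equivalence} of lag $\ell\geq1$ from $A$ to $B$ is a pair $(U,V)$ of matrices over $\rr$ with
\[
AU=UB,\qquad VA=BV,\qquad UV=A^\ell,\qquad VU=B^\ell .
\]
We say $A$ and $B$ are SE-$\rr$ if such a pair exists. They are \emph{strong shift equivalent} (SSE-$\rr$) if a finite chain of shift equivalences of lag one joins them. Both relations come from Williams' work on the classification of shifts of finite type \cite{Williams}. We write $\ssese(A,\rr)$ for the set of SSE-$\rr$ classes in the SE-$\rr$ class of $A$.

This set is a single point over a principal ideal domain (Effros \cite{Effros}) and over a Dedekind domain (Boyle and Handelman \cite{BH}). For an arbitrary ring, the main theorem of Boyle and Schmieding \cite{BS} is a bijection
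\begin{equation}\label{eq:BS}
NK_1(\rr)/\ear\ \longrightarrow\ \ssese(A,\rr),
\end{equation}
where the subgroup $\ear$ is the \emph{elementary stabilizer} of $A$. They proved that $\ear$ vanishes when $A$ is SE-$\rr$ to a nilpotent, invertible or idempotent matrix, and in certain cases accessible by localization. They also proved that over a reduced commutative ring, every element of $NK_1(\rr)$ lies in some $\ear$. Thus for a general $A$, the bijection \eqref{eq:BS} does not tell us whether the SE-$\rr$ class of $A$ splits at all. They asked for a description of $\ear$ and for a criterion for its vanishing \cite[Problem 5.21]{BS}, a problem repeated in \cite[Problem 6.4.6]{BSsurvey}.

Our first result is a version of \eqref{eq:BS} for morphisms. A shift equivalence $(U,V)$ induces an isomorphism between the $\rr[t]$-modules $M_B=\coker(I-tB)$ and $M_A=\coker(I-tA)$. We show (Theorem \ref{thm:torsion}) that this isomorphism comes from a strong shift equivalence if and only if its \emph{torsion}, the class of
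\begin{equation}\label{eq:W}
W(U,V)=\begin{pmatrix} I-tA&-U\\ t^\ell V& I+tB+\dots+(tB)^{\ell-1}\end{pmatrix}
\end{equation}
in $NK_1(\rr)$, is zero. It follows that for every $\rr$ and $A$,
\begin{equation}\label{eq:introE}
\ear=\{[W(U,V)]\colon (U,V)\text{ a shift equivalence from $A$ to $A$}\}.
\end{equation}
So $\ear$ vanishes exactly when every automorphism of $M_A$ comes from a strong shift equivalence. Over a principal ideal domain all isomorphisms $M_B\to M_A$ arise in this way, by a theorem of Wagoner \cite{Wagoner90}. From \eqref{eq:introE} and a recent theorem of Chinburg, Morrow, Pappas and Taylor \cite{CMPT}, we deduce that $E(A,\Z G)$ is finite for every finite group $G$ and every $A$ (Theorem \ref{thm:ZG}).

Our main result counts the classes with no hypothesis on $A$. If $\rr$ is commutative, or more generally is finitely generated as a module over its center, then (Theorem \ref{thm:count})
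\begin{equation}\label{eq:introcount}
|\ssese(A,\rr)|=|NK_1(\rr)|\qquad\text{for every square matrix $A$.}
\end{equation}
Over such a ring, either SE-$\rr$ and SSE-$\rr$ coincide, or \emph{every} SE-$\rr$ class splits into infinitely many SSE-$\rr$ classes. For commutative $\rr$ and $A$ of size $n$, the reason is that the Verschiebung operator $\Ver_m$ with $m>n$ can send into $\ear$ only elements killed by a power of $m$. The bound $m>n$ is sharp for every $n$. Also, \eqref{eq:introcount} does not extend to all rings: there are $\rr$ and $A$ with $\ear=NK_1(\rr)\neq0$ (Theorem \ref{thm:limits}).

Last, let $\Sigma^{-1}\rr[t]$ be the Cohn localization of $\rr[t]$ which inverts the square matrices with constant term $I$. Boyle and Schmieding conjectured \cite[Conjecture 5.20]{BS} that
\begin{equation}\label{eq:conj}
\bigcup_A\ear=\ker\big(K_1(\rr[t])\to K_1(\Sigma^{-1}\rr[t])\big)
\end{equation}
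for every ring, and established this for commutative rings. We show that the conjecture is false (Theorem \ref{thm:conj}). The counterexample is a finitely generated Noetherian $\Q$-algebra which is commutative modulo a central ideal of square zero.

We do not know whether \eqref{eq:introcount} holds for all Noetherian rings, or whether \eqref{eq:conj} holds for all rings which are finitely generated modules over their centers.

\section{Background and applications}\label{sec:background}

Here we fix notation, state the earlier results used throughout, and indicate a consequence for symbolic dynamics.

\begin{notation}
Rings have a unit, modules are right modules, and matrices act on columns. A matrix is \emph{elementary} if it lies in the stable elementary group. For square matrices $P,Q$ over $\rr[t]$, we write $P\sim Q$ if $E(P\oplus I)E'=Q\oplus I$ for some elementary $E,E'$ over $\rr[t]$ and identity matrices of suitable sizes.
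\end{notation}

{\bf The group $NK_1$.}
We have $K_1(\rr[t])=K_1(\rr)\oplus NK_1(\rr)$, where $NK_1(\rr)$ is the kernel of evaluation at $t=0$. Recall that $I-PQ\sim I-QP$ for rectangular $P,Q$. By Higman's trick, every square matrix $P$ over $\rr[t]$ with $P(0)=I$ satisfies $P\sim I-tA$ for some $A$ over $\rr$. In particular each element of $NK_1(\rr)$ is the class of a matrix $I-tN$ with $N$ nilpotent; we denote this class by $[N]$. Farrell \cite{Farrell} proved that $NK_1(\rr)$ is either zero or not finitely generated.

The elementary stabilizer $\ear$ consists of the classes of those $W\in\GL(\rr[t])$ with $W(I-tA)\sim I-tA$. It is a subgroup of $NK_1(\rr)$, and $\ear\subset E(A\oplus B,\rr)$ for all $B$.

\begin{theorem}[{\cite[Theorems 6.3 and 7.2]{BS}}]\label{thm:BS}
Let $A,B,N$ be square matrices over a ring $\rr$, with $N$ nilpotent.
\begin{enumerate}
\item $A$ and $B$ are SSE-$\rr$ if and only if $I-tA\sim I-tB$. In particular, $N$ is SSE-$\rr$ to $(0)$ if and only if $[N]=0$.
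\item Sending $[N]$ to the class of $A\oplus N$ defines the bijection \eqref{eq:BS}. In particular, $A\oplus N$ is SSE-$\rr$ to $A$ if and only if $[N]\in\ear$.
\end{enumerate}
\end{theorem}

The Verschiebung $\Ver_m$ is the endomorphism of $NK_1(\rr)$ induced by $t\mapsto t^m$. For a square matrix $X$, let $X^{(m)}$ be the $m\times m$ block matrix with identity blocks just below the diagonal, $X$ in the upper right corner, and zeros elsewhere. Row and column operations give $I-tX^{(m)}\sim I-t^mX$. Hence
\begin{equation}\label{eq:V}
\Ver_m[N]=[N^{(m)}],\qquad \Ver_m\ear\subset E(A^{(m)},\rr).
\end{equation}

{\bf The module $M_A$.}
For $A$ of size $n$, the module $M_A$ is the direct limit of copies of $\rr^n$ along $A$, with $t$ acting as the inverse of $A$ (see \cite[Theorem 6.2]{BS}). Each of its elements has the form $t^jv$ with $v\in\rr^n$, and this element is zero exactly when $A^iv=0$ for some $i$. A matrix $U$ over $\rr$ with $AU=UB$ induces an $\rr[t]$-homomorphism $U_*\colon M_B\to M_A$. Looking at the images of basis vectors, one sees that every homomorphism has the form $t^jU_*$, and that $U_*=0$ exactly when some $A^iU$ is zero. Applying this to a map and its inverse gives the familiar fact that the isomorphisms $M_B\to M_A$ are the maps $t^jU_*$, with $j\in\Z$ and $(U,V)$ a shift equivalence from $A$ to $B$. The inverse of $U_*$ is $t^\ell V_*$.

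\begin{definition}
An isomorphism $M_B\to M_A$ is \emph{strong} if it equals $t^j(R_1\cdots R_r)_*$ for some $j\in\Z$ and some chain of matrices over $\rr$
\begin{equation}\label{eq:chain}
X_{i-1}=R_iS_i,\qquad X_i=S_iR_i\qquad(1\leq i\leq r)
\end{equation}
with $X_0=A$ and $X_r=B$.
\end{definition}

Since $t=(A_*)^{-1}$ on $M_A$, the strong isomorphisms form the groupoid generated by the maps $U_*$ of lag one. We write $\Aut_s(M_A)$ for the group of strong automorphisms.

{\bf Whitehead torsion.}
A chain equivalence of finite based free $\rr[t]$-complexes has a torsion, namely that of its mapping cone. We take it in $K_1(\rr[t])/K_1(\rr)=NK_1(\rr)$, where signs and orderings of bases play no role. It depends only on the chain homotopy class and is additive under composition \cite{Cohen,Ranicki}. For a split short exact sequence of based modules $C_2\xrightarrow{d_2}C_1\xrightarrow{d_1}C_0$, the torsion is the class of $\binom{d_1}{s}\colon C_1\to C_0\oplus C_2$, with $s$ any left inverse of $d_2$.

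The injective matrix $I-tA$ is a based free resolution of $M_A$. So an isomorphism $\alpha\colon M_B\to M_A$ lifts to a chain equivalence, unique up to homotopy. We denote its torsion by $\tau(\alpha)\in NK_1(\rr)$. Then $\tau(\alpha\beta)=\tau(\alpha)+\tau(\beta)$.

{\bf An application.}
In \cite{BSParry}, a question of Parry on extensions of shifts of finite type by a finite group $G$ is answered by using infinitely many elements of $NK_1(\Z G)$ to produce infinitely many SSE-$\Z G$ classes in one SE-$\Z G$ class. For this step, the hypothesis $E(A,\Z G)=0$ was added in \cite[Remark 2.4]{BS}. By Theorem \ref{thm:ZG} the step is valid for every $A$: if the $[N_i]$ are infinitely many distinct classes, then the matrices $A\oplus N_i$ lie in infinitely many SSE-$\Z G$ classes.

\section{$\ear\cong\Aut(M_A)/\Aut_s(M_A)$}\label{sec:torsion}

We begin with the description of the stabilizer. A link between stabilizers and cokernel modules, through a theorem of Fitting, appears already in \cite[Section 9]{BSu} and \cite[Section 5]{BS}. For $1\times1$ matrices over a commutative ring, \eqref{eq:W} represents a Mennicke symbol.

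\begin{theorem}\label{thm:torsion}
Let $A$ and $B$ be square matrices over a ring $\rr$.
\begin{enumerate}
\item If $(U,V)$ is a shift equivalence from $A$ to $B$ and $j\in\Z$, then $\tau(t^jU_*)=[W(U,V)]$.
\item An isomorphism $\alpha\colon M_B\to M_A$ is strong if and only if $\tau(\alpha)=0$.
\item There is an exact sequence
\[
1\to\Aut_s(M_A)\to\Aut(M_A)\xrightarrow{\ \tau\ }\ear\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A,B$ have sizes $n,n'$, let $\ell$ be the lag, and for a square matrix $X$ put $P_X=\sum_{i=0}^{\ell-1}t^iX^i$. The map $U_*$ lifts to the chain map which is $U$ in both degrees. Its cone has differentials
\[
d_2=\begin{pmatrix}U\\ I-tB\end{pmatrix},\qquad d_1=\begin{pmatrix}I-tA&-U\end{pmatrix},
\]
and $(t^\ell V\ \ P_B)$ is a left inverse of $d_2$. So $\tau(U_*)=[W(U,V)]$. If $\ell=1$, then
\[
W(U,V)=\begin{pmatrix}I&-U\\0&I\end{pmatrix}\begin{pmatrix}I&0\\tV&I\end{pmatrix}.
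\]
Hence strong isomorphisms, including multiplication by $t$, have torsion zero. This proves (1) and half of (2).

Suppose $N^\ell=0$. The projection $\mathrm{pr}_N\colon M_{N\oplus A}\to M_A$ is induced by the shift equivalence $U=(0\ \ I)$, $V=\binom{0}{A^\ell}$. Up to reordering the basis, its matrix \eqref{eq:W} is the direct sum of $P_N=(I-tN)^{-1}$ and the matrix $W(I,A^\ell)$ of the identity of $M_A$. Therefore
\begin{equation}\label{eq:pr}
\tau(\mathrm{pr}_N)=-[N].
\end{equation}

We claim that every isomorphism $\alpha\colon M_B\to M_A$ factors as
\begin{equation}\label{eq:factor}
\alpha=\mathrm{pr}_N\circ\sigma,\qquad N\text{ nilpotent},\quad \sigma\colon M_B\to M_{N\oplus A}\text{ strong}.
\end{equation}
We may assume $\alpha=U_*$, with $(U,V)$ of lag $\ell$. On $\rr^{n'}\oplus(\rr^n)^\ell$ define an endomorphism $B'$, and a map $q$ to $\rr^n$, by
\begin{align*}
B'(w;v_0,\dots,v_{\ell-1})&=(Bw+Vv_{\ell-1};\,0,v_0,\dots,v_{\ell-2}),\\
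q(w;v_0,\dots,v_{\ell-1})&=Uw+v_0+Av_1+\dots+A^{\ell-1}v_{\ell-1}.
\end{align*}
Then $qB'=Aq$, and $q\iota=U$ for the inclusion $\iota$ of $\rr^{n'}$. Let $L_i$ be the sum of $\rr^{n'}$ and the last $i$ copies of $\rr^n$. For $i\geq1$, the inclusion $L_{i-1}\to L_i$ and the map $B'\colon L_i\to L_{i-1}$ form a lag one equivalence between the restrictions of $B'$ to these modules. So $\iota_*$ is strong.

The first copy of $\rr^n$ is a complement to $\ker q$, so $\ker q$ is free. Let $N$ be the restriction of $B'$ to $\ker q$. The image of $N^\ell$ lies in $\rr^{n'}\cap\ker q=\ker U$, which is killed by $B^\ell=VU$. Hence $N^{2\ell}=0$. A change of basis is a lag one equivalence, and after one we have $q=(0\ \ I)$ and $B'=Y(X)$ for some $X$, where
\[
Y(X)=\begin{pmatrix}N&X\\0&A\end{pmatrix}.
\]
With $R=N\oplus I$ and $S=\left(\begin{smallmatrix}I&X\\0&A\end{smallmatrix}\right)$, we have $RS=Y(NX)$, $SR=Y(X)$ and $qR=q$. Repeating this step $2\ell$ times gives a strong isomorphism $M_{B'}\to M_{N\oplus A}$ whose composite with $\mathrm{pr}_N$ is $q_*$. This proves \eqref{eq:factor}.

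By \eqref{eq:pr} and \eqref{eq:factor}, $\tau(\alpha)=-[N]$. If this is zero, Theorem \ref{thm:BS} gives a chain $(R_i,S_i)$ from $(0)$ to $N$. The chain $(R_i\oplus I,S_i\oplus A)$ shows that $\mathrm{pr}_N$ is a strong isomorphism followed by $\mathrm{pr}_{(0)}$, and the latter has lag one. So $\alpha$ is strong, and (2) is proved.

If $B=A$, then \eqref{eq:factor} shows that $N\oplus A$ is SSE-$\rr$ to $A$, so $\tau(\alpha)\in\ear$. Conversely, if $[N]\in\ear$, there is a strong $\sigma\colon M_A\to M_{N\oplus A}$, and the automorphism $\mathrm{pr}_N\circ\sigma$ has torsion $-[N]$. Together with (2), this proves (3).
\end{proof}

The next corollary contains the nilpotent, invertible and idempotent cases of \cite[Theorem 6.3]{BS}. Its proof does not need the $K$-theory of noncommutative localization used there.

\begin{corollary}
Suppose $A$ commutes with an idempotent matrix $e$ such that $Ae+I-e$ is invertible and $A(I-e)$ is nilpotent. Then $\ear=0$. In particular, over a right Artinian ring every $\ear$ is zero.
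\end{corollary}

\begin{proof}
The image and kernel of $e$ are those of a high power of $A$. So if $(U,V)$ is a shift equivalence from $A$ to $A$, then $U$ and $V$ commute with $e$. The matrix $U'=Ue+I-e$ is then invertible, commutes with $A$, and satisfies $U'_*=U_*$. Hence $U_*$ is strong. Over a right Artinian ring, Fitting's lemma supplies $e$.
\end{proof}

\begin{center}{\bf Integral group rings}\end{center}

Two outside results are used for the next theorem, and nowhere else. First, $NK_1(\Z G)$ has finite exponent for every finite group $G$ \cite[Theorem 1.3.1]{CMPT}. Second, for $S$ a finite set of places of a number field, an $S$-arithmetic subgroup of a reductive group is finitely generated \cite[Theorem 5.11]{PR}.

\begin{theorem}\label{thm:ZG}
If $G$ is a finite group and $A$ is a square matrix over $\Z G$, then $E(A,\Z G)$ is finite.
\end{theorem}

\begin{proof}
Let $\mathcal O=\{U_*\colon AU=UA\}$ and $a=A_*$. As an additive group, the ring $\mathcal O$ is finitely generated, and it is torsion free because $M_A$ is. The ring $\Lambda=\End(M_A)=\mathcal O[a^{-1}]$ is a subring of the finite dimensional algebra $\mathcal O\otimes\Q$, and $a$ is central. We must show that $\tau(\Lambda^\times)$ is finite. Let $J$ be the intersection of $\Lambda$ with the radical of $\mathcal O\otimes\Q$. It is nilpotent, so $\Lambda^\times/(1+J)=(\Lambda/J)^\times$.

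The group $1+J$ has a finite filtration with quotients $J^i/J^{i+1}$. These are subquotients of a finite dimensional $\Q$-vector space, so their quotients of finite exponent are finite. Hence $\tau(1+J)$ is finite, and it is enough to show that $(\Lambda/J)^\times$ is finitely generated.

In the semisimple quotient of $\mathcal O\otimes\Q$, choose a maximal order $\mathcal M$ containing the image of $\mathcal O$, and put $\mathcal M'=\mathcal M[a^{-1}]$. For some integer $c>0$ we have $c\mathcal M'\subset\Lambda/J\subset\mathcal M'$. The ring $\mathcal M'/c\mathcal M'$ is finite, so $(\Lambda/J)^\times$ has finite index in $(\mathcal M')^\times$. The latter is a product of $S$-arithmetic subgroups of the unit groups of the simple factors, where for each factor $S$ consists of the infinite places of the center and the primes dividing $a$. So it is finitely generated.
\end{proof}

\section{$|\ssese(A,\rr)|=|NK_1(\rr)|$}\label{sec:count}

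Throughout this section $k$ is the center of $\rr$. We say that $A$ has \emph{degree at most $d$} if $p(A)=0$ for a polynomial $p(z)=c_0+c_1z+\dots+c_dz^d$ over $k$ whose coefficients generate the unit ideal. If $\rr$ is commutative, an $n\times n$ matrix has degree at most $n$, by the Cayley--Hamilton theorem. If $\rr$ is a finitely generated $k$-module, then so is $\Mat_n(\rr)$. In that case every square matrix is integral over $k$, and so has finite degree.

\begin{theorem}\label{thm:count}
Let $A$ be a square matrix of degree at most $d$ over a ring $\rr$.
\begin{enumerate}
\item If $m>d$, $x\in NK_1(\rr)$ and $\Ver_mx\in\ear$, then $x$ is killed by a power of $m$.
\item The map $x\mapsto(\Ver_{d+1}x,\Ver_{d+2}x)$ embeds $NK_1(\rr)$ in the direct sum of two copies of $NK_1(\rr)/\ear$.
\item $|\ssese(A,\rr)|=|NK_1(\rr)|$. If $NK_1(\rr)\neq0$, then the group $NK_1(\rr)/\ear$ is not finitely generated.
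\end{enumerate}
\end{theorem}

The proof uses operations $N\mapsto g(t,N)$ of the kind underlying the action of Witt vectors on $NK_1$ \cite{Stienstra,Weibel}. Farrell \cite{Farrell} used the transfer to undo $\Ver_m$ up to the factor $m$. We will undo it, up to a power of $m$, by operations which kill $\ear$.

\begin{lemma}\label{lem:CH}
Suppose $g\in k[t,z]$ satisfies $g(t,0)=1$ and $g(t,A)=I$. If $N$ is nilpotent and $[N]\in\ear$, then $g(t,N)$ is elementary over $\rr[t]$.
\end{lemma}

\begin{proof}
Write $g=1-zf$. For matrices $R,S$ over $\rr$,
\[
g(t,RS)=I-R\cdot Sf(t,RS)\ \sim\ I-Sf(t,RS)\cdot R=g(t,SR).
\]
Since $A\oplus N$ is SSE-$\rr$ to $A$, we get $g(t,A)\oplus g(t,N)\sim g(t,A)$. That is, $g(t,N)\sim I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
For (1), write $x=[N]$ with $N$ of size $s$ and $N^L=0$. Let $\Lambda=k[t,w]/(w^L)$. The ring homomorphism $\Lambda\to\Mat_s(\rr[t])$ with $w\mapsto N$ induces a group homomorphism
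\[
\varepsilon\colon\Lambda^\times\to K_1(\rr[t]),\qquad\text{with }\ \varepsilon(1-tw)=x .
\]
Put $G_i=1+w^i\Lambda$ for $1\leq i\leq L$, and $H=G_1\cap\ker\varepsilon$.

Regard $k[t,z]$ as a free $k[t,w]$-module with basis $1,z,\dots,z^{m-1}$, where $w=z^m$. Multiplication by $z$ has the matrix $w^{(m)}$, which is strictly lower triangular modulo $w$. For $g\in1+z\,p(z)\,k[t,z]$, let $\nu(g)\in G_1$ be the determinant of $g(t,w^{(m)})$ over $\Lambda$. This matrix is unitriangular modulo the nilpotent element $w$, so elementary operations over $\Lambda$ reduce it to $\diag(\nu(g),1,\dots,1)$. Hence $\varepsilon(\nu(g))$ is the class of $g(t,N^{(m)})$. By \eqref{eq:V} and Lemma \ref{lem:CH},
\begin{equation}\label{eq:norm}
\nu(g)\in H\qquad\text{for all } g\in1+z\,p(z)\,k[t,z].
\end{equation}

Fix $i$ with $1\leq i<L$, and consider the additive group
\[
\mathfrak h=\{f\in k[t]\colon 1+fw^i\in HG_{i+1}\}.
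\]
We show by induction on $j$ that
\begin{equation}\label{eq:induct}
m^{j+1}c_j\,k[t]\subset\mathfrak h\qquad(0\leq j\leq d).
\end{equation}
Let $\mathfrak a$ be the ideal of $k[t]$ generated by $c_0,\dots,c_{j-1}$, so that $m^j\mathfrak a\subset\mathfrak h$ by induction. (If $j=0$, then $\mathfrak a=0$.) Given $f\in k[t]$, take
\[
g=1+fz^{mi-j}p(z).
\]
Then $\nu(g)=\det(I+fw^{i-1}Y)$, where $Y$ is the matrix of multiplication by $z^{m-j}p(z)$. As $m>j$, the matrix $Y$ is strictly triangular modulo $w$. Thus $I+fw^{i-1}Y$ is unitriangular modulo $w^i$, and
\[
\nu(g)\equiv1+f'w^i\pmod{w^{i+1}}
\]
for some $f'\in k[t]$. By \eqref{eq:norm}, $f'\in\mathfrak h$.

Modulo $\mathfrak a$ we have $Y=wY'$, where $Y'$ is the matrix of multiplication by $c_j+c_{j+1}z+\dots+c_dz^{d-j}$. Its trace is $mc_j$ modulo $w$. Therefore $f'-mc_jf\in\mathfrak a$. Multiplying by $m^j$ gives $m^{j+1}c_jf\in\mathfrak h$, which proves \eqref{eq:induct}.

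The $c_j$ generate the unit ideal, so $m^{d+1}k[t]\subset\mathfrak h$. This says that $HG_i/HG_{i+1}$ is killed by $m^{d+1}$. Since $G_L=1$, the group $G_1/H$ is killed by $m^{(d+1)(L-1)}$, and so is $x$. This proves (1).

Part (2) follows because $d+1$ and $d+2$ are coprime. If $NK_1(\rr)\neq0$, then it is not finitely generated, by Farrell's theorem. By (2), the quotient $NK_1(\rr)/\ear$ is then not finitely generated and has the same infinite cardinality as $NK_1(\rr)$. Now (3) follows from \eqref{eq:BS}.
\end{proof}

\section{Loops of strong shift equivalences}\label{sec:loops}

Our examples need a way to see that an automorphism is not strong. We use a differential form attached to a loop of lag one equivalences. It is in the spirit of Wagoner's invariant with values in $K_2$ of the dual numbers \cite{Wagoner00}.

Let $F$ be a field of characteristic zero with algebraic closure $\Fb$. Differential forms are taken over $\Q$, so $\Omega^q_{\Fb}=\Fb\otimes_F\Omega^q_F$. The \emph{joint eigenvalues} of commuting matrices $X,Y$ over $F$ are the pairs of corresponding diagonal entries in a simultaneous triangular form over $\Fb$. They are always counted with multiplicity.

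\begin{lemma}\label{lem:loop}
Consider a chain \eqref{eq:chain} over $F$ with $X_0=X_r=X$, and let $Y=R_1\cdots R_r$. Then
\[
\sum_{i=1}^r\tr(S_i\,dR_i)=\sum z\,\frac{du}{u},
\]
where the right side is summed over the joint eigenvalues $(z,u)$ of $X,Y$ with $z\neq0$.
\end{lemma}

\begin{proof}
The matrices $X$, $Y$ and $S_r\cdots S_1$ commute, and the last two have product $X^r$. So $z\neq0$ implies $u\neq0$.

Work over $\Fb$, with indices modulo $r$, and let $L_i$ be the space on which $X_i$ acts. Changing bases by matrices $G_i$ replaces $R_i,S_i$ with $G_{i-1}^{-1}R_iG_i$ and $G_i^{-1}S_iG_{i-1}$. This adds
\[
\tr(X_i\,dG_i\,G_i^{-1})-\tr(X_{i-1}\,dG_{i-1}\,G_{i-1}^{-1})
\]
to $\tr(S_i\,dR_i)$, and so does not change the sum. Consequently, if a family of subspaces of the $L_i$ is preserved by all $R_i$ and $S_i$, then each side of the formula is the sum of its values on the subspaces and on the quotients. For any $z$, the subspaces $\ker(X_i-zI)$ form such a family. By induction on $\sum\dim L_i$, we may therefore assume that $X_i=zI$ for all $i$.

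If $z\neq0$, then $S_i=zR_i^{-1}$, and both sides equal $z\,d(\det Y)/\det Y$. If $z=0$, then the subspaces $R_{i+1}L_{i+1}\subset L_i$ form an invariant family. All $S_i$ vanish on these subspaces, and all $R_i$ vanish on the quotients. So both sides are zero.
\end{proof}

\begin{center}{\bf Sharpness of the count}\end{center}

\begin{theorem}\label{thm:limits}
Let $\rr_0=\Q[\xi^2,\xi\eta,\eta^2]\subset\Q[\xi,\eta]$.
\begin{enumerate}
\item The stabilizer $E((\xi\eta),\rr_0)$ is infinite cyclic, generated by the class $x$ of
\[
\begin{pmatrix}1-t\xi\eta&-\xi^2\\ t^2\eta^2&1+t\xi\eta\end{pmatrix}.
\]
\item For each $d\geq1$ there is a $d\times d$ matrix $A$ with $\Ver_dx\in E(A,\rr_0)$. So Theorem \ref{thm:count}(1) fails for $m=d$.
\item There are a countable $\Q$-algebra $\rr$ and a $1\times1$ matrix $A$ with $\ear=NK_1(\rr)\neq0$. So $\ssese(A,\rr)$ is a single point, while $\ssese((0),\rr)$ is infinite.
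\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $a=\xi\eta$ and $u=\xi^2$. Then $M_{(a)}=\rr_0[a^{-1}]=\Q[a^{\pm1},u^{\pm1}]$, with automorphism group $\Q^\times\times a^{\Z}\times u^{\Z}$. The first two factors consist of strong automorphisms. The automorphism $u$ is induced by the lag two equivalence $(\xi^2,\eta^2)$, so $\tau(u)=x$. Suppose $u^j$ is strong. Then there is a loop at $(a)$ over $\rr_0$ with $R_1\cdots R_r=a^cu^j$ for some $c\in\Z$. By Lemma \ref{lem:loop},
\[
\sum_i\tr(S_i\,dR_i)=c\,da+2j\,\eta\,d\xi,\qquad\text{so}\qquad \sum_i\tr(dS_i\wedge dR_i)=2j\,d\eta\wedge d\xi .
\]
But $df$ vanishes at the origin for every $f\in\rr_0$, so $j=0$. Now apply Theorem \ref{thm:torsion}.

(2) By \eqref{eq:V} we may take $A=(a)^{(d)}$.

(3) Every element $[N]$ of $NK_1(\rr_0)$ lies in some $E(B,\rr_0)$. This is a case of \cite[Theorem 5.1]{BS}; here is a short proof, adapting the companion matrix argument of \cite[Proposition 4.14]{BS}. Let $W=I-tN$, of size $n$. As $\rr_0$ is a domain, $\det W=1$. Let $Z$ be an integer companion matrix of determinant one, so $Ze_i=e_{i+1}$ for $i<n$. Let $P$ be the matrix with columns $(WZ)^ie_1$ for $0\leq i<n$. Then $P(0)=I$ and $WZP=PZ'$, where $Z'$ is the companion matrix of the characteristic polynomial of $WZ$. Companion matrices of determinant one are elementary, so $WP\sim P$. Take $B$ with $I-tB\sim P$.

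List all square matrices over $\rr_0$ as $B_1,B_2,\dots$, and let $n_j$ be the size of $B_1\oplus\dots\oplus B_j$. Let $\rr$ be the direct limit of the rings $\rr_j=\Mat_{n_j}(\rr_0)\times\Q[z]$, $j\geq1$, under the unital homomorphisms
\[
\rr_j\to\rr_{j+1},\qquad (X,f)\mapsto(X\oplus f(B_{j+1}),\,f).
\]
The elements $A_j=(B_1\oplus\dots\oplus B_j,\,z)$ define a single element $A$ of $\rr$.

Since $NK_1(\Q[z])=0$, Morita invariance gives $NK_1(\rr_j)=NK_1(\rr_0)$, and under these identifications the connecting maps are the identity. So $NK_1(\rr)=NK_1(\rr_0)$, which is nonzero by (1). The stable elementary groups of $\Mat_{n_j}(\rr_0[t])$ and $\rr_0[t]$ coincide. Hence $E(A_j,\rr_j)$ contains $E(B_1\oplus\dots\oplus B_j,\rr_0)$, which contains $E(B_j,\rr_0)$. Therefore $\ear$ contains every $E(B_j,\rr_0)$, and so is all of $NK_1(\rr)$.
\end{proof}

\section{The union of the stabilizers need not be the kernel}\label{sec:conj}

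The left side of \eqref{eq:conj} is always a subgroup of the right side. We now show that it can have infinite index.

\begin{theorem}\label{thm:conj}
There are a finitely generated Noetherian $\Q$-algebra $\rr$, commutative modulo a central ideal of square zero, and a nilpotent matrix $N$ over $\rr$, such that
\begin{enumerate}
\item $[N]$ maps to zero in $K_1(\Sigma^{-1}\rr[t])$;
\item $j[N]\notin E(D,\rr)$ for every $j\geq1$ and every square matrix $D$ over $\rr$.
\end{enumerate}
\end{theorem}

By \eqref{eq:introE}, elements of stabilizers come from commuting matrices. We will deform a commutative ring to first order, so that few commuting matrices survive, and then use Lemma \ref{lem:loop} to find a class which they miss.

\begin{center}{\bf The ring}\end{center}

Let $C=\Q[x,y,y^{-1},a,h]$, with fraction field $F$, and let $\mm$ be the maximal ideal $(x,y-1,a,h)$. Put $b=a+xh$ and $g=xy$, and define
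\begin{align*}
\omega_1&=db\wedge dx=da\wedge dx+x\,dh\wedge dx,\\
\omega_2&=da\wedge dg=y\,da\wedge dx+x\,da\wedge dy .
\end{align*}
Then $\omega_1\wedge\omega_1=\omega_2\wedge\omega_2=0$ and $\omega_1\wedge\omega_2\neq0$. Each $\omega_i$ has a coefficient which is a unit of $C$, so $\Omega^2_C\cap F\omega_i=C\omega_i$. For $\omega\in\Omega^2_C$, expanded in the basis given by the coordinates $x,y,a,h$, let $\lambda(\omega)\in\Q$ be the value at $\mm$ of the coefficient of $dh\wedge dx$. Then
\begin{equation}\label{eq:lambda}
\lambda(C\omega_1+C\omega_2)=0 .
\end{equation}

Let $\mathcal N$ be the image of $\Omega^2_C$ in $\Omega^2_F/(F\omega_1+F\omega_2)$. Make $\cT=C\oplus\mathcal N$ a ring by
\[
(f,\varphi)(f',\varphi')=(ff',\ f\varphi'+f'\varphi+df\wedge df').
\]
Up to sign this is a truncation of the Fedosov product \cite{CQ}, and the Leibniz rule shows that it is associative. The ideal $\mathcal N$ is central of square zero, and $\cT/\mathcal N=C$. The same formula makes
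\[
\overline{\cT}=\Fb\oplus\Omega^2_{\Fb}/(\Fb\omega_1+\Fb\omega_2)
\]
a ring containing $\cT$. A square matrix over $\cT$ or $\overline{\cT}$ is invertible if its image over $C$ or $\Fb$, respectively, is invertible. Our ring is
\[
\rr=\{(r_1,r_2)\in\cT\times\cT\colon r_1\text{ and }r_2\text{ have the same image in }C/\mm^2\}.
\]
The quotient of $\rr$ by $\mathcal N\times\mathcal N$ is a subalgebra of finite codimension in $C\times C$. It is therefore finitely generated, and $\mathcal N\times\mathcal N$ is a finitely generated module over it. So $\rr$ is finitely generated and Noetherian.

Let $\rho_1,\rho_2\colon\rr\to C$ be the two projections. For $r\in\rr$, the forms $d\rho_1(r)$ and $d\rho_2(r)$ agree at $\mm$. Hence
\begin{equation}\label{eq:agree}
\lambda\big(d\rho_1(r)\wedge d\rho_1(r')\big)=\lambda\big(d\rho_2(r)\wedge d\rho_2(r')\big)\qquad(r,r'\in\rr).
\end{equation}

\begin{center}{\bf Self equivalences over $\cT$}\end{center}

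\begin{proposition}\label{prop:rigid}
Let $(Y,Z)$ be a shift equivalence over $\cT$ from $X$ to $X$. Let $\vartheta=\sum z\,du/u$, summed over the joint eigenvalues $(z,u)$, $z\neq0$, of the images of $X,Y$ over $C$. Then $\vartheta\in\Omega^1_C$ and $d\vartheta\in C\omega_1+C\omega_2$.
\end{proposition}

\begin{proof}
\emph{Step 1: for each joint eigenvalue, $dz\wedge du$ lies in $\Fb\omega_1$ or in $\Fb\omega_2$.} We use a trace argument like the one behind Gabber's theorem on characteristic varieties \cite{Gabber}. After conjugating over $\overline{\cT}$, we may write $X=(X_0,X_1)$ and $Y=(Y_0,Y_1)$ with $X_0,Y_0$ upper triangular over $\Fb$. The equation $XY=YX$ gives
\[
[X_0,Y_1]+[X_1,Y_0]+dX_0\wedge dY_0-dY_0\wedge dX_0\equiv0\pmod{\Fb\omega_1+\Fb\omega_2}.
\]
Choose a polynomial $e$ in $X_0,Y_0$ over $\Fb$ whose diagonal entries are $1$ where the joint eigenvalue is $(z,u)$, and $0$ elsewhere. Multiply the congruence by $e$ and take the trace. The two commutators contribute zero, because $e$ commutes with $X_0$ and $Y_0$. The other terms are triangular and contribute $2\mu\,dz\wedge du$, where $\mu$ is the multiplicity of $(z,u)$. So $dz\wedge du=c_1\omega_1+c_2\omega_2$ with $c_1,c_2\in\Fb$. Squaring gives $2c_1c_2\,\omega_1\wedge\omega_2=0$, so $c_1c_2=0$.

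Now write $\vartheta=\vartheta_1+\vartheta_2$, where $\vartheta_1$ collects the terms with $dz\wedge du\in\Fb\omega_1$. Both collections of terms are stable under the Galois group of $\Fb/F$. Thus $\vartheta_i\in\Omega^1_F$ and $d\vartheta_i\in F\omega_i$. Since $\Omega^2_C\cap F\omega_i=C\omega_i$, the next step finishes the proof.

\emph{Step 2: $\vartheta_i\in\Omega^1_C$.} Let $\partial$ be one of the four coordinate derivations. Let $\pi$ be a prime element of the factorial ring $C$, with valuation $v$ normalized by $v(\pi)=1$. It suffices to show that $v(\vartheta_i(\partial))\geq0$.

The completion of $C_{(\pi)}$ has the form $\kappa[[\pi]]$, with $\kappa$ a field of characteristic zero. The eigenvalues of the images of $X,Y,Z$ can be taken in a field $\kappa'((\pi^{1/s}))$ with $\kappa'/\kappa$ finite, and $v$ and $\partial$ extend to this field. The derivation $\partial$ preserves $\kappa[[\pi]]$, and hence also its unramified extension $\kappa'[[\pi]]$. Write $u=\pi^{v(u)}u_0$. The unit $u_0$ is a $\kappa'[[\pi]]$-linear combination of the $\pi^{j/s}$ with $0\leq j<s$, so $v(\partial u_0)>-1$. Moreover
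\[
z\,\frac{\partial u}{u}=v(u)\,z\,\frac{\partial\pi}{\pi}+z\,\frac{\partial u_0}{u_0}.
\]
With $\ell$ the lag, $z$, $u$ and $z^\ell/u$ are eigenvalues of matrices over $C$. So they have nonnegative valuation, and $v(u)\neq0$ forces $v(z)>0$. In all cases, then, $v(z\,\partial u/u)>-1$. Hence $v(\vartheta_i(\partial))>-1$. As $\vartheta_i(\partial)$ lies in $F$, where $v$ takes integer values, $v(\vartheta_i(\partial))\geq0$.
\end{proof}

\begin{center}{\bf The class in the kernel}\end{center}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Regard $x,y,a,h$ as elements of $\cT$ with second coordinate zero. Define $b=a+xh$ and $g=xy$ using the product of $\cT$; these lift the elements of $C$ with the same names. The commutator of lifts of $f,f'\in C$ is $2\,df\wedge df'$, so $bx=xb$ and $ag=ga$ in $\cT$. Define matrices over $\cT$ by
\begin{gather*}
\Delta=\begin{pmatrix}b&0\\0&a\end{pmatrix},\quad
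B=\begin{pmatrix}b&h\\0&a\end{pmatrix},\quad
B'=\begin{pmatrix}b&0\\-y^{-1}h&a\end{pmatrix},\\
G=\begin{pmatrix}x&1\\0&1\end{pmatrix},\quad
G'=\begin{pmatrix}1&0\\1&g\end{pmatrix},\quad
P=\begin{pmatrix}0&-y\\1&g\end{pmatrix}.
\end{gather*}
Multiplying out gives $\Delta G=GB$, $\Delta G'=G'B'$ and $GP=G'$. Since $G$ is invertible over $\overline{\cT}$, we get $BP=PB'$. The matrix $P$ is invertible over $\cT$. Next put
\[
S=\begin{pmatrix}b&h\\0&1\end{pmatrix},\qquad S'=\begin{pmatrix}1&0\\-y^{-1}h&a\end{pmatrix}.
\]
Then $B=\diag(1,a)S$ and $B'=\diag(b,1)S'$. Reversing these products gives
\[
A_1=\begin{pmatrix}b&ha\\0&a\end{pmatrix},\qquad A_1'=\begin{pmatrix}b&0\\-y^{-1}hb&a\end{pmatrix}.
\]
The chain $A_1,B,B',A_1'$ yields a shift equivalence $(U_1,V_1)$ of lag $3$ over $\cT$ from $A_1$ to $A_1'$, with $U_1=SP\diag(b,1)$.

In $C$, all entries of $A_1$, $A_1'$ and $\Delta$ lie in $\mm$, and the off-diagonal entries lie in $\mm^2$. So the pairs
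\[
A=(A_1,\Delta),\quad A'=(A_1',\Delta),\quad U=(A_1^2U_1,\Delta^2),\quad V=(V_1A_1^2,\Delta^5)
\]
are matrices over $\rr$, and $(U,V)$ is a shift equivalence of lag $7$ from $A$ to $A'$. By Theorem \ref{thm:BS}, there is a nilpotent $N$ such that $A'$ is SSE-$\rr$ to $A\oplus N$, and then
\[
I-tA'\sim(I-tA)\oplus(I-tN).
\]
The matrices $I-tA$ and $I-tA'$ are triangular with the same diagonal entries, and these entries are units of $\Sigma^{-1}\rr[t]$. So the two matrices have the same class in $K_1(\Sigma^{-1}\rr[t])$. This proves (1).

For (2), we first compute two differential forms. For square matrices $X,Q$ over $F$ with $Q$ invertible, put $\theta(X,Q)=\tr(X\,dQ\,Q^{-1})$. Then
\[
\theta(X,QQ')=\theta(X,Q)+\theta(Q^{-1}XQ,Q').
\]
If $X$ and $Q$ are both upper or both lower triangular, $\theta(X,Q)$ is read off from the diagonals. For the images over $F$ of the matrices above, this gives
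\[
\theta(B,P)=\theta(\Delta,G')-\theta(\Delta,G)=a\,\frac{dg}{g}-b\,\frac{dx}{x},
\]
as well as $\theta(A_1,S)=\theta(B',\diag(b,1))=db$ and $\theta(A_1,A_1^2)=\theta(\Delta,\Delta^2)=2\,d(a+b)$. Hence the forms $\theta_\nu=\theta(\rho_\nu A,\rho_\nu U)$, $\nu=1,2$, satisfy
\begin{equation}\label{eq:dtheta}
d\theta_1=\frac{\omega_2}{g}-\frac{\omega_1}{x}=da\wedge\frac{dy}{y}-dh\wedge dx,\qquad d\theta_2=0 .
\end{equation}

Suppose $j[N]\in E(D,\rr)$, with $j\geq1$. Put $X=A^{\oplus j}\oplus D$ and $X'=(A')^{\oplus j}\oplus D$. The matrix $X'$ is SSE-$\rr$ to $X\oplus N^{\oplus j}$, and hence to $X$. Let $(R_i,S_i)$, $1\leq i\leq r$, be a chain over $\rr$ from $X'$ to $X$. With $Q=U^{\oplus j}\oplus I$, the pair $(Q,\,V^{\oplus j}\oplus D^7)$ is a shift equivalence from $X$ to $X'$. So $Y=QR_1\cdots R_r$ is the first member of a shift equivalence over $\rr$ from $X$ to $X$.

Fix $\nu\in\{1,2\}$ and apply $\rho_\nu$. Over $F$ the matrix $Q$ becomes invertible, and $(Q,Q^{-1}X)$ is a lag one equivalence from $X$ to $X'$. It closes our chain to a loop at $X$ with product $Y$. By Lemma \ref{lem:loop},
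\[
j\,\theta_\nu+\sum_{i=1}^r\tr\big(\rho_\nu(S_i)\,d\rho_\nu(R_i)\big)
\]
is the form $\vartheta$ of Proposition \ref{prop:rigid} for the $\nu$th components of $X$ and $Y$. That proposition and \eqref{eq:lambda} give
\[
j\,\lambda(d\theta_\nu)+\sum_{i=1}^r\lambda\Big(\tr\big(d\rho_\nu(S_i)\wedge d\rho_\nu(R_i)\big)\Big)=0 .
\]
By \eqref{eq:agree}, the sum does not depend on $\nu$. So $\lambda(d\theta_1)=\lambda(d\theta_2)$. But \eqref{eq:dtheta} gives $\lambda(d\theta_1)=-1$ and $\lambda(d\theta_2)=0$. This contradiction proves (2).
\end{proof}

\end{document}
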